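\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor = blue, citecolor = blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\textup{Ric}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\id}{\textup{id}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity for products of spheres and tori]{A short proof of scalar curvature rigidity for products of spheres and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chow's Llarull-type rigidity theorem for $S^{n-m}\times\T^m$. It covers the weighted curvature condition and area non-increasing maps, and it works in every dimension. The ordinary index theorem, applied on a finite cover, excludes a strict curvature inequality. One first variation then determines the Ricci tensor, and Bochner's formula produces the isometry. Neither minimal hypersurfaces nor family or higher index theory are used.
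\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The torus and the round sphere are the two basic examples of scalar curvature rigidity. By the work of Schoen--Yau \cite{SY79} and Gromov--Lawson \cite{GL80}, every metric of nonnegative scalar curvature on $\T^n$ is flat. By a theorem of Llarull \cite{Llarull}, an area non-increasing map of non-zero degree from a closed connected spin manifold with $R\geq n(n-1)$ to the unit sphere $S^n$, $n\geq3$, is an isometry.

Chow \cite{Chow} combined the two phenomena in a rigidity theorem for $S^{n-m}\times\T^m$ in dimensions $n\leq7$. This paper gives a short proof of that theorem, in which the dimension bound plays no role.

\begin{maintheorem}\label{main;thm}
Let $n\geq3$ and $1\leq m\leq n-2$, and put $k=n-m$. Let $(M^n,g)$ be a closed, connected Riemannian spin manifold, and assume that some $\psi\in C^\infty(M)$ satisfies
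\begin{equation}\label{main;assumption}
-\Delta\psi-\frac12|D\psi|^2+\frac12\Big(R_g-k(k-1)\Big)\geq0.
\end{equation}
Let $\Phi=(f,\tau):M\to S^k\times\T^m$ be a smooth map such that
\begin{itemize}
\item $\deg\Phi\neq0$,
\item $f:(M,g)\to(S^k,g_{S^k})$ is area non-increasing if $k\geq3$, and $1$-Lipschitz if $k=2$.
\end{itemize}
Then $\psi$ is constant, and the universal cover of $(M,g)$ is isometric to $(S^k\times\mathbb{R}^m,\,g_{S^k}+g_{\mathbb{R}^m})$. In fact, $(M,g)$ is the Riemannian product of $S^k$ and a flat torus, and $f$ is the projection to $S^k$.
\end{maintheorem}

The proof has three steps. In Section~\ref{inequality;section} we map a large finite cover of $M$, or of $M\times S^1$, to an even-dimensional sphere. This gives an inequality between the weighted scalar curvature and the singular values of $df$, valid for \emph{every} metric and weight on $M$. The pair $(g,\psi)$ is extremal for this inequality, and in Section~\ref{deformation;section} a first variation yields
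\[
\Ric_g=(k-1)\,f^*g_{S^k}.
\]
In Section~\ref{proof;section} we use Bochner's formula to write down the isometry. Spinors appear only in Lemma~\ref{Llarull;lem}, whose equality case is never needed.

Several other proofs and variants are known. Chow's argument uses stable weighted slicing, a spectral form of Llarull's rigidity theorem, and foliations by weighted minimizers; see \cite{HSS24,ZZ25} for related results. For constant $\psi$ there are proofs by Dirac operators alone. Riedler--Tony \cite{RT26} treat even $k$ by higher index theory and a splitting theorem for submersions. Lockman--Zeidler \cite{LZ26} treat all $k$, and more general products, by Clifford-linear family index theory, assuming that the whole map $\Phi$ is area non-increasing; see also \cite{FSS26}. For $1$-Lipschitz $f$, G.~Zhu \cite{Zhu26} proves Theorem~\ref{main;thm} in all dimensions, even without the spin condition, by a descent through singular $\mu$-bubbles. The global product structure already appears in \cite{LZ26,Zhu26}.

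Our contribution is the short route; its ingredients have precedents. Section~\ref{inequality;section} combines the covering argument of \cite{GL80} with the suspension trick of \cite{Llarull}, and inequalities of this kind for products are due to Gromov \cite{Gro19,Gro24}. Extracting a Ricci equation from an obstruction is an idea of Bourguignon (see \cite{KW75}). The weighted variation formula is Perelman's \cite{Per02}, and the resulting equation \eqref{soliton;eqn} is one of the steady soliton equations of the coupled flow in \cite{Mul12}. Wang--Wang--Xie--Zhu \cite{WWXZ26} differentiate a trace norm inequality in a similar way for a boundary problem. Closest in outline is \cite{Zhu26}, which also passes from an obstruction to a deformation and then to parallel $1$-forms. There the deformation preserves the Lipschitz condition and gives $\Ric\geq0$, after which a rigidity theorem for spheres is applied to a fiber. Here the metric may be varied in every direction. This determines the Ricci tensor completely, so no earlier rigidity theorem is required.

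\begin{remark}
The paper \cite{Chow} also contains width estimates for bands, which we do not reprove. The $\mu$-bubble argument given there uses the rigidity theorem only to exclude strict inequality in \eqref{main;assumption}, and Proposition~\ref{obstruction;prop} below suffices for that purpose.
\end{remark}

\section{A weighted Llarull inequality}\label{inequality;section}

In this section we prove the inequality on which everything else rests. We write $D$ for the gradient, $D^2$ for the Hessian, and $\Delta=\dv D$. For a metric $g$ and a function $\psi$, put
\[
P(g,\psi)=R_g-2\Delta_g\psi-|d\psi|_g^2,
\]
so that \eqref{main;assumption} reads $P(g,\psi)\geq k(k-1)$. If $F$ is a smooth map to a unit sphere and $\mu_i$ are the singular values of $dF$ with respect to $g$, put
\[
Q(g,F)=2\sum_{i<j}\mu_i\mu_j=2\,\|\Lambda^2dF\|_{\tr}.
\]
Here $\|\cdot\|_{\tr}$ is the trace norm, that is, the sum of the singular values. Recall that it is a norm, and that $\|AB\|_{\tr}\leq\|A\|_{\textup{op}}\|B\|_{\tr}$.

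\begin{proposition}\label{obstruction;prop}
Let $M^n$ be a closed spin manifold, and let $\Phi=(f,\tau):M\to S^k\times\T^m$ be a smooth map of non-zero degree, where $k\geq2$, $m\geq1$ and $n=k+m$. Then there are no metric $g$ and smooth function $\psi$ on $M$ such that $P(g,\psi)>Q(g,f)$ everywhere.
\end{proposition}

No contraction property of $f$ is assumed here. We start from Llarull's computation for even-dimensional spheres, with a weight inserted.

\begin{lemma}[cf. \cite{Llarull}]\label{Llarull;lem}
Let $(N^n,g)$ be a closed spin manifold of even dimension, not necessarily connected. Let $F:N\to S^n$ be a smooth map of non-zero degree, and let $\psi\in C^\infty(N)$. Then $P(g,\psi)\leq Q(g,F)$ at some point.
\end{lemma}

\begin{proof}
Let $S$ and $E=E^+\oplus E^-$ be the spinor bundles of $N$ and $S^n$. By the Atiyah--Singer theorem \cite[Theorem III.13.10]{LM89}, the indices of the Dirac operators twisted by $F^*E^+$ and $F^*E^-$ differ by
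\[
\int_N\hat A(N)\,F^*\big(\textup{ch}\,E^+-\textup{ch}\,E^-\big)=\pm\chi(S^n)\deg F\neq0.
\]
Hence the Dirac operator $\D$ of $S\otimes F^*E$ annihilates some section $s\not\equiv0$.

The Lichnerowicz formula \cite[Theorem II.8.17]{LM89} states that $\D^2=\nabla^*\nabla+\frac14R_g+\R$, where $\R=\sum_{i<j}e_ie_j\otimes R^{F^*E}(e_i,e_j)$. At a given point, choose orthonormal bases with $dF(e_i)=\mu_i\bar e_i$. Since $S^n$ has curvature $1$, we have $R^{F^*E}(e_i,e_j)=-\frac12\mu_i\mu_j\,\bar e_i\bar e_j$ for $i\neq j$. Clifford multiplication by a unit vector is an isometry, so $\R\geq-\frac14Q(g,F)$. Therefore
\begin{align*}
0&\geq\int_N|\nabla s|^2+\frac14\int_N\big(R_g-Q(g,F)\big)|s|^2\\
&=\int_N\Big|\nabla s-\frac12\,d\psi\otimes s\Big|^2+\frac14\int_N\big(P(g,\psi)-Q(g,F)\big)|s|^2.
\end{align*}
For the equality, expand the square and use $\int_N\langle D\psi,D|s|^2\rangle=-\int_N(\Delta\psi)|s|^2$. As $s\not\equiv0$, the function $P(g,\psi)-Q(g,F)$ cannot be positive everywhere.
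\end{proof}

To apply the lemma, we collapse $S^k\times\T^m$ onto a sphere without stretching the first factor.

\begin{lemma}\label{collapse;lem}
There is a smooth map $h:S^k\times\T^m\to S^{k+m}$ of degree $\pm1$ such that $h(\cdot,\theta)$ is $1$-Lipschitz for every $\theta\in\T^m$.
\end{lemma}

\begin{proof}
Identify $\T^m$ with $(\mathbb{R}/2\pi\mathbb{Z})^m$. The map $v(\theta)=(\sin\theta_1,\dots,\sin\theta_m)$ has finitely many zeros. Choose smooth functions $a,b\geq0$ on $\T^m$ with disjoint supports, such that $a=1$ near $0$ and $b=1$ at the other zeros of $v$. Fix $x_0\in S^k$ and set
\[
h(x,\theta)=\frac{\big(a(\theta)\,x+b(\theta)\,x_0,\ v(\theta)\big)}{\sqrt{a(\theta)^2+b(\theta)^2+|v(\theta)|^2}}\ \in\ \mathbb{R}^{k+1}\times\mathbb{R}^m.
\]
The denominator is positive, independent of $x$, and at least $a(\theta)$. So $h$ is smooth and $1$-Lipschitz in $x$, and $|h|=1$ because $ab=0$. The only preimage of $(-x_0,0)$ is $(x,\theta)=(-x_0,0)$, where the differential of $h$ is $(\xi,w)\mapsto(\xi,w)$. Hence $\deg h=\pm1$.
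\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction;prop}]
Suppose that $P(g,\psi)>Q(g,f)$ everywhere. We may assume that $n$ is even, because passing to the Riemannian product $M\times S^1$ and the map $\Phi\times\id$ into $S^k\times\T^{m+1}$ changes neither $P$ nor $Q$.

For a positive integer $\ell$, consider the $\ell^m$-sheeted covering
\[
M_\ell=\{(p,\theta)\in M\times\T^m:\ \tau(p)=\ell\theta\}\longrightarrow M,
\]
and lift $g$, $\psi$, $f$, $\tau$ and the spin structure to $M_\ell$. The map $\Phi_\ell(p,\theta)=(f(p),\theta)$ lifts $\Phi$ through the covering $(x,\theta)\mapsto(x,\ell\theta)$ of $S^k\times\T^m$, which also has $\ell^m$ sheets. Thus $\deg\Phi_\ell=\deg\Phi$, and $F_\ell=h\circ\Phi_\ell:M_\ell\to S^n$ has non-zero degree. By the chain rule,
\[
dF_\ell=\partial_xh\circ df+\frac1\ell\,\partial_\theta h\circ d\tau,
\qquad\text{so}\qquad
\Lambda^2dF_\ell=\Lambda^2(\partial_xh)\circ\Lambda^2df+O(\ell^{-1}).
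\]
The error is uniform, since $dh$, $df$ and $d\tau$ are bounded independently of $\ell$. As $\|\partial_xh\|_{\textup{op}}\leq1$, it follows that
\[
Q(g,F_\ell)\leq Q(g,f)+O(\ell^{-1}).
\]
The continuous function $P(g,\psi)-Q(g,f)$ has a positive minimum on $M$. For large $\ell$ we therefore have $P(g,\psi)>Q(g,F_\ell)$ on all of $M_\ell$, contrary to Lemma~\ref{Llarull;lem}.
\end{proof}

\section{Deformations in the equality case}\label{deformation;section}

We now apply Proposition~\ref{obstruction;prop} to metrics and weights close to the given ones. Throughout this section the hypotheses of Theorem~\ref{main;thm} are in force, and $\beta=f^*g_{S^k}$.

\begin{proposition}\label{Ricci;prop}
The map $f$ is a Riemannian submersion, $\psi$ is constant, and $\Ric_g=(k-1)\beta$.
\end{proposition}

We first replace $Q$ by an upper bound which is visibly smooth. For any metric $g'$ on $M$, let $\mu_1,\dots,\mu_k$ be the singular values of $df$. The endomorphism $B=(g')^{-1}\beta$ of $TM$ then has eigenvalues $\mu_1^2,\dots,\mu_k^2,0,\dots,0$. Define
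\begin{equation}\label{V;def}
V(g')=\sum_{1\leq i<j\leq k}\big(1+\mu_i^2\mu_j^2\big)=\frac12\Big(k(k-1)+(\tr B)^2-\tr(B^2)\Big).
\end{equation}
Then $V(g')\geq Q(g',f)$, and $V(g')$ depends smoothly on the point and on $g'$. For the given metric $g$ we have $\mu_i\mu_j\leq1$ whenever $i\neq j$, and hence
\begin{equation}\label{sandwich;eqn}
V(g)\leq k(k-1)\leq P(g,\psi).
\end{equation}

Let $\gamma$ be a smooth symmetric $2$-tensor and put $g_t=g+t\gamma$. A dot denotes the derivative at $t=0$, with $\psi$ and $f$ held fixed. We write
\[
W_t=P(g_t,\psi)-V(g_t),\qquad L\eta=\Delta\eta+\langle D\psi,D\eta\rangle=e^{-\psi}\dv(e^\psi D\eta).
\]
All integrals, inner products and differential operators below refer to $g$.

\begin{lemma}\label{deformation;lem}
For every $\gamma$ we have $\int_M(W_0+\dot W)\,e^\psi\leq0$.
\end{lemma}

\begin{proof}
Let $c$ be the mean value of $W_0+\dot W$ with respect to the measure $e^\psi d\textup{vol}_g$. The elliptic operator $L$ is self-adjoint for this measure, and its kernel consists of the constants. So there is a smooth function $\eta$ with $2L\eta=W_0+\dot W-c$. Uniformly on $M$,
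\begin{align*}
P(g_t,\psi+t\eta)-V(g_t)&=W_0+t\,(\dot W-2L\eta)+O(t^2)\\
&=(1-t)\,W_0+ct+O(t^2).
\end{align*}
By \eqref{sandwich;eqn}, $W_0\geq0$. If $c$ were positive, then for small $t>0$ we would have $P(g_t,\psi+t\eta)>V(g_t)\geq Q(g_t,f)$ everywhere. Proposition~\ref{obstruction;prop} rules this out.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ricci;prop}]
First take $\gamma=0$ in Lemma~\ref{deformation;lem}. Since $W_0\geq0$, we get $W_0\equiv0$, so both inequalities in \eqref{sandwich;eqn} are equalities. In particular $\mu_i\mu_j=1$ for $1\leq i<j\leq k$. This forces $\mu_1=\dots=\mu_k=1$: for $k\geq3$ consider three distinct indices, and for $k=2$ use $\mu_1,\mu_2\leq1$. Thus $f$ is a Riemannian submersion.

Now let $\gamma$ be arbitrary. At $t=0$ we have $B^2=B$, $\tr B=k$ and $\dot B=-g^{-1}\gamma B$. So \eqref{V;def} gives
\[
\dot V=\tr B\,\tr\dot B-\tr(B\dot B)=-(k-1)\langle\beta,\gamma\rangle.
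\]
To differentiate $P$, we use the standard formulas \cite[Section 1.K]{Besse}
\begin{align*}
\dot R&=-\langle\Ric_g,\gamma\rangle+\dv\dv\gamma-\Delta\tr\gamma,\\
(\Delta\psi)^{\displaystyle\cdot}&=-\langle D^2\psi,\gamma\rangle-\big\langle\dv\gamma-\tfrac12\,d\tr\gamma,\ d\psi\big\rangle,\\
(|d\psi|^2)^{\displaystyle\cdot}&=-\gamma(D\psi,D\psi).
\end{align*}
In view of the identity
\[
e^{-\psi}\dv\dv(e^\psi\gamma)=\dv\dv\gamma+2\langle\dv\gamma,d\psi\rangle+\langle D^2\psi,\gamma\rangle+\gamma(D\psi,D\psi),
\]
they combine to
\[
\dot P=-\langle\Ric_g-D^2\psi,\gamma\rangle+e^{-\psi}\dv\dv(e^\psi\gamma)-L(\tr\gamma).
\]
The last two terms integrate to zero against $e^\psi$. Lemma~\ref{deformation;lem} therefore says that
\[
\int_M\big\langle\Ric_g-D^2\psi-(k-1)\beta,\ \gamma\big\rangle\,e^\psi\geq0
\]
for every $\gamma$. Choosing $\gamma=-(\Ric_g-D^2\psi-(k-1)\beta)$, we obtain
\begin{equation}\label{soliton;eqn}
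\Ric_g-D^2\psi=(k-1)\beta.
\end{equation}
The trace of \eqref{soliton;eqn} is $R_g-\Delta\psi=k(k-1)$. Subtracting the equation $P(g,\psi)=k(k-1)$ leaves $\Delta\psi+|D\psi|^2=0$. Integration over $M$ shows that $\psi$ is constant, and \eqref{soliton;eqn} becomes $\Ric_g=(k-1)\beta$.
\end{proof}

\section{Proof of the main theorem}\label{proof;section}

It remains to find the flat directions. By Proposition~\ref{Ricci;prop} and Bochner's formula, every harmonic $1$-form $\alpha$ on $M$ satisfies
\[
0=\int_M\Big(|\nabla\alpha|^2+\Ric_g(\alpha^\sharp,\alpha^\sharp)\Big)=\int_M\Big(|\nabla\alpha|^2+(k-1)\,|df(\alpha^\sharp)|^2\Big).
\]
Hence $\alpha$ is parallel and $\alpha^\sharp$ lies in $\ker df$. A map of non-zero degree is injective on real cohomology by Poincar\'e duality, so $b_1(M)\geq m$. We can therefore choose parallel, pointwise orthonormal $1$-forms $\alpha_1,\dots,\alpha_m$ whose duals lie in $\ker df$. Since $f$ is a Riemannian submersion with $m$-dimensional fibers, these duals span $\ker df$, and
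\[
g=f^*g_{S^k}+\alpha_1^2+\dots+\alpha_m^2.
\]

On the universal cover $\tilde M$, write $\alpha_i=dy_i$. The last identity says that
\[
(f,y_1,\dots,y_m):\tilde M\to S^k\times\mathbb{R}^m
\]
is a local isometry. It is a covering map because $\tilde M$ is complete, and hence an isometry because $S^k\times\mathbb{R}^m$ is simply connected.

Finally, each deck transformation preserves $f$ and the forms $dy_i$, so it acts by $(x,y)\mapsto(x,y+w)$ for some $w\in\mathbb{R}^m$. These vectors form a discrete cocompact subgroup $\Gamma\subset\mathbb{R}^m$. Thus $(M,g)$ is isometric to $S^k\times(\mathbb{R}^m/\Gamma)$, with $f$ as the first projection. This proves Theorem~\ref{main;thm}. \qed

\end{document}
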